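# A short proof of the Meyer–Starke theorem on the third layer of the pp-constructability poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer and Starke determined the lower covers of the single directed edge in the pp-constructability poset of finite structures: the transitive tournament on three vertices, and one structure for each finite simple group. The hard step is to obtain a minion homomorphism from a Maltsev operation and symmetric operations. Their proof of this step builds four intermediate kinds of operations and uses two results of Vucaj and Zhuk. We replace all of it by an elementary lemma on congruence classes and one induction, and give a complete proof of the classification.

## 1. Introduction

Structures are relational, with a nonempty finite domain and a possibly infinite signature. We write $\mathbb A\le\mathbb B$ if $\mathbb A$ *pp-constructs* $\mathbb B$. This means that $\mathbb B$ is homomorphically equivalent to a structure on some power $A^d$ whose relations are primitively positively (pp-) definable in $\mathbb A$. We write $\equiv$ for the associated equivalence.

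The resulting poset has a greatest element. Its unique lower cover is the edge $\mathbb P_1=(\{0,1\};\{(0,1)\})$. The polymorphism clone $\mathcal I=\operatorname{Pol}(\mathbb P_1)$ consists of all idempotent operations on $\{0,1\}$.

An operation is *symmetric* if it is invariant under all permutations of its arguments; this is called "fully symmetric" in [6]. A ternary operation $p$ is *quasi Maltsev* if it satisfies $p(x,y,y)=p(y,y,x)=p(x,x,x)$, and *Maltsev* if it is also idempotent.

**Theorem A** (Meyer–Starke [6]). *If a clone $\mathcal C$ on a finite set has a quasi Maltsev operation and symmetric operations of all arities, then there is a minion homomorphism $\mathcal I\to\mathcal C$.*

Let $\mathbb T_3=(\{0,1,2\};<)$. For a finite group $G$ and a $G$-set $X$ (always finite and nonempty), let $\mathbb S(G,X)$ be the structure on $X$ with a relation $\{(x,gx):x\in X\}$ for each $g\in G$.

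For $G\ne1$, let $X_G$ be the disjoint union of the primitive $G$-sets, one of each isomorphism type. Equivalently, $X_G$ is the disjoint union of the coset spaces $G/U$, with one $U$ from each conjugacy class of maximal subgroups. Put $\mathbb S_G=\mathbb S(G,X_G)$ and, taking groups up to isomorphism,
$$\mathcal L=\{\mathbb T_3\}\cup\{\mathbb S_G: G\text{ a finite simple group}\}.$$

**Theorem B** (Meyer–Starke [6]). *The members of $\mathcal L$ are pairwise incomparable and represent exactly the lower covers of $\mathbb P_1$. A finite structure $\mathbb B$ satisfies $\mathbb P_1\not\le\mathbb B$ if and only if $\mathbb B\le\mathbb L$ for some $\mathbb L\in\mathcal L$.*

### Previous work

Bodirsky and Starke [3] proved the analogue of Theorem B for digraphs, and Vucaj and Zhuk [9] proved the analogue for three-element domains. To my knowledge, the only proof of the general theorems is the one in [6]. It obtains Theorem A in six stages.

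1. A majority operation is obtained from [9, Lemma 3.4], which rests on an analysis of critical relations.
2. "Generalized pairing" operations are built by a double induction.
3. These operations are symmetrized.
4. Compatible generalized minority operations are built by recursion over the odd-size subsets of the variables.
5. Totally symmetric operations are built from those.
6. The minion homomorphism is obtained from [9, Theorem 3.12].

### What is new

The contribution of this paper is a new proof of Theorem A, given in Section 3. It constructs none of these intermediate operations and uses neither result of [9].

We define the homomorphism on one operation $f$ at a time. Each identification of two variables of $f$ confines the image of $f$ to a congruence class. The Maltsev operation shows that any two of these classes meet, and a short cycle argument shows that they all meet. A symmetric operation then selects a point of the intersection that has all the symmetries of $f$.

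Section 4 deduces Theorem B. It follows the plan of [6] and uses known constructions, which are credited and proved in full. There we shorten the incomparability proof by working with one subgroup of $G\times H$, in place of the biaction lemma and the satisfaction criterion of [6].

## 2. Background

Write $[n]=\{1,\dots,n\}$, and let $\mathcal C_n$ be the set of $n$-ary operations of a clone $\mathcal C$. For $f\in\mathcal C_n$ and $\sigma\colon[n]\to[m]$, the *minor* $\sigma f\in\mathcal C_m$ is
$$(\sigma f)(x_1,\dots,x_m)=f(x_{\sigma(1)},\dots,x_{\sigma(n)}).$$
With this notation, $\tau(\sigma f)=(\tau\sigma)f$. A *minion homomorphism* is an arity-preserving map $\xi$ with $\xi(\sigma f)=\sigma\xi(f)$ for all $f$ and $\sigma$. It preserves identities between minors, such as symmetry and the quasi Maltsev identities.

We quote only three standard facts, all of which are also used in [6].

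- **(F1)** $\mathbb A\le\mathbb B$ if and only if there is a minion homomorphism $\operatorname{Pol}(\mathbb A)\to\operatorname{Pol}(\mathbb B)$ [2, Theorem 1.3].
- **(F2)** Every finite structure is $\equiv$-equivalent to one that has all singletons among its relations, namely its core expanded by the singletons [2]. All polymorphisms of such a structure are idempotent.
- **(F3)** Every clone on a finite set is the polymorphism clone of a structure on that set [5].

## 3. Proof of Theorem A

A *congruence class* of an algebra is a class of any one of its congruences. A nonempty fibre of a homomorphism is a congruence class, and so is a nonempty intersection of two congruence classes.

The next lemma is a form of the Chinese remainder theorem. Its conclusion is classical for algebras with a majority operation (see [1]), so it also follows from [9, Lemma 3.4]. We prove it directly.

**Lemma 1.** *Let $A$ be a finite idempotent algebra with a Maltsev operation $p$ and a symmetric operation $s_k$ of each arity $k$. If congruence classes $K_1,\dots,K_r$ of $A$ meet pairwise, then they have a common element.*

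*Proof.* It suffices to treat $r=3$. Indeed, for $r>3$ that case shows that the classes $K_1\cap K_r,\dots,K_{r-1}\cap K_r$ meet pairwise, and induction applies.

Let $K_i$ be a class of the congruence $\sim_i$, and choose
$$u\in K_2\cap K_3,\qquad v\in K_1\cap K_3,\qquad w\in K_1\cap K_2.$$
For $a\in K_1$ put $a'=p(a,v,u)$ and $a''=p(a',u,w)$. The Maltsev identities give
$$a'\sim_1u,\qquad a'\sim_3a,\qquad a''\sim_1w,\qquad a''\sim_2a'.$$
Thus $a\mapsto a''$ maps the finite set $K_1$ to itself, so it has a cycle $a_1\mapsto a_2\mapsto\dots\mapsto a_k\mapsto a_1$. Put
$$b=s_k(a_1,\dots,a_k),\qquad c=s_k(a_1',\dots,a_k').$$
By idempotence, $b\in K_1$ and $c\sim_1u$. Moreover, $c\sim_3b$ and $c\sim_2s_k(a_2,\dots,a_k,a_1)=b$. Hence $d=p(b,c,u)$ satisfies $d\sim_1b$, $d\sim_2u$ and $d\sim_3u$. So $d\in K_1\cap K_2\cap K_3$. ∎

*Proof of Theorem A.* By (F1)–(F3) we may assume that $\mathcal C$ is idempotent. Let $p\in\mathcal C$ be Maltsev, and let $s_k\in\mathcal C_k$ be symmetric for each $k$. Applying these operations pointwise makes each $\mathcal C_n$ an algebra as in Lemma 1. Each map $g\mapsto\sigma g$ is a homomorphism between these algebras.

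We build $\xi\colon\mathcal I\to\mathcal C$ in stages, first sending each projection to the corresponding projection. Suppose that $\xi$ is defined and preserves minors on a set $M\subsetneq\mathcal I$ that contains the projections and is closed under minors. Choose $f\in\mathcal I\setminus M$ of least arity $n$. Then $n\ge2$, since $f$ is idempotent and not a projection.

If $\sigma\colon[n]\to[m]$ is not injective, then it factors through $[n-1]$, so $\sigma f\in M$. We may therefore define the set of candidates for $\xi(f)$:
$$K=\{g\in\mathcal C_n:\ \sigma g=\xi(\sigma f)\text{ for all non-injective }\sigma\}.$$

**Step 1: $K$ is nonempty.** For distinct $i,j\in[n]$, let
$$K_{ij}=K_{ji}=\{g\in\mathcal C_n:\ \sigma g=\xi(\sigma f)\text{ whenever }\sigma(i)=\sigma(j)\}.$$
Then $K$ is the intersection of the sets $K_{ij}$. Let $e_{ij}\colon[n]\to[n]$ send $i$ to $j$ and fix everything else. If $\sigma(i)=\sigma(j)$, then $\sigma=\sigma e_{ij}$. So the single equation $e_{ij}g=\xi(e_{ij}f)$ implies all the equations defining $K_{ij}$. Thus $K_{ij}$ is a fibre of the homomorphism $g\mapsto e_{ij}g$. It contains $\xi(e_{ij}f)$, so it is a congruence class.

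Take two different pairs $\{i,j\}$ and $\{k,l\}$, named so that $i\notin\{k,l\}$ and $k\notin\{i,j\}$. The maps $\alpha=e_{ij}$ and $\beta=e_{kl}$ satisfy $\alpha^2=\alpha$, $\beta^2=\beta$ and $\alpha\beta=\beta\alpha$. For
$$h=p\big(\xi(\alpha f),\,\xi(\alpha\beta f),\,\xi(\beta f)\big)$$
we therefore have
$$\begin{aligned}
\alpha h&=p\big(\xi(\alpha f),\,\xi(\alpha\beta f),\,\xi(\alpha\beta f)\big)=\xi(\alpha f),\\
\beta h&=p\big(\xi(\alpha\beta f),\,\xi(\alpha\beta f),\,\xi(\beta f)\big)=\xi(\beta f).
\end{aligned}$$
So $h\in K_{ij}\cap K_{kl}$. By Lemma 1, $K\neq\emptyset$.

**Step 2: some $g\in K$ has all the symmetries of $f$.** List the elements of $K$ as $g_1,\dots,g_r$ and put $g=s_r(g_1,\dots,g_r)$. By idempotence, $g\in K$. Let $\pi$ be a permutation of $[n]$ with $\pi f=f$. For non-injective $\sigma$,
$$\sigma(\pi g_i)=\xi(\sigma\pi f)=\xi(\sigma f).$$
So $\pi$ permutes $K$. Since $s_r$ is symmetric, $\pi g=g$.

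**Step 3: extend $\xi$ by setting $\xi(\sigma f)=\sigma g$ for all $\sigma$.** We check that this is well defined. For non-injective $\sigma$ it agrees with the old value, because $g\in K$. An injective $\sigma$ has a left inverse, so $f$ is a minor of $\sigma f$, and hence $\sigma f\notin M$.

It remains to consider $\sigma f=\tau f$ with $\sigma$ and $\tau$ both injective. The operation $f$ depends on all its variables, since otherwise $f=e_{ij}f\in M$ for some $i\ne j$. Hence the images of $\sigma$ and $\tau$ both equal the set of variables on which $\sigma f$ depends. So $\tau=\sigma\pi$ for a permutation $\pi$. Cancelling $\sigma$ gives $\pi f=f$, and Step 2 gives $\tau g=\sigma\pi g=\sigma g$.

The enlarged domain is closed under minors. The extension preserves minors, since $\xi(\rho\sigma f)=\rho\sigma g=\rho\,\xi(\sigma f)$. Each $\mathcal I_n$ is finite and we always choose $f$ of least arity, so repeating the extension defines $\xi$ on all of $\mathcal I$. ∎

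## 4. Proof of Theorem B

We use two observations about pp-constructions.

First, $\mathbb B$ pp-constructs every structure whose domain is a nonempty pp-definable subset of some $B^d$ and whose relations are pp-definable. Adding the remaining points of $B^d$ as isolated points gives a homomorphically equivalent structure.

Second, let $\mathcal C=\operatorname{Pol}(\mathbb B)$ and regard an $n$-ary operation as its table of values in $B^{B^n}$. Then $\mathcal C_n$ is pp-definable: the preservation conditions are atomic formulas, and finitely many suffice because $B^{B^n}$ is finite. Also, an equation $g=\sigma f$ is a conjunction of equalities between coordinates.

### 4.1 No Maltsev polymorphism

The following lemma is [8, Theorem 5.4]. The proof combines the relation used for Opršal's result [7, Proposition 7.7], as presented in [9], with the gadget of [3].

**Lemma 2.** *If $\mathbb B$ has no quasi Maltsev polymorphism, then $\mathbb B\le\mathbb T_3$.*

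*Proof.* By (F1) and (F2), assume that $\mathbb B$ has all singleton relations. Let $\mathcal C=\operatorname{Pol}(\mathbb B)$, let $x,y\in\mathcal C_2$ be the two projections, and put
$$R=\{(t(x,y,y),\,t(y,y,x)):t\in\mathcal C_3\}\subseteq\mathcal C_2\times\mathcal C_2 .$$
Taking projections for $t$ gives $(x,y),(y,y),(y,x)\in R$. By hypothesis, $(x,x)\notin R$.

Let $\mathbb D$ be the digraph on $\mathcal C_2\times\mathcal C_2$ with the edges $(u,x)\to(x,v)$ for $(u,v)\in R$. Since $R$ and $\{x\}$ are pp-definable, $\mathbb B\le\mathbb D$.

Sending $0,1,2$ to $(y,x),(x,x),(x,y)$ gives a homomorphism $\mathbb T_3\to\mathbb D$. Conversely, send $(x,x)$ to $1$, every other vertex $(u,x)$ to $0$, and all remaining vertices to $2$. The tail of an edge goes to $0$ or $1$, and its head goes to $1$ or $2$. They do not both go to $1$, because $(x,x)\notin R$. So this is a homomorphism $\mathbb D\to\mathbb T_3$. ∎

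### 4.2 No symmetric polymorphism

Homomorphisms $\mathbb S(G,Z)\to\mathbb S(G,X)$ are the same as $G$-equivariant maps, which we call *$G$-maps*. We need two elementary facts.

- **(G1)** A subgroup of $G\neq1$ has a fixed point in $X_G$ if and only if it is proper. This holds because the point stabilizers of $X_G$ are exactly the maximal subgroups.
- **(G2)** If the stabilizer of each $z\in Z$ fixes some point $x_z\in X$, then there is a $G$-map $Z\to X$. To define it, choose one $z$ in each orbit and send $gz$ to $gx_z$.

The next argument is that of [6]. The connection between symmetric operations and common fixed points of automorphisms appears earlier in [4].

**Lemma 3.** *If $\mathbb B$ has no symmetric polymorphism of some arity $n$, then $\mathbb B\le\mathbb S_G$ for some finite simple group $G$.*

*Proof.* Let $\mathcal C=\operatorname{Pol}(\mathbb B)$. The group $\operatorname{Sym}(n)$ acts on $\mathcal C_n$ by $f\mapsto\pi f$ without a fixed point, and $\mathbb B\le\mathbb S(\operatorname{Sym}(n),\mathcal C_n)$. So we can choose a group $G$ of least order such that $\mathbb B\le\mathbb S(G,X)$ for some $G$-set $X$ without a fixed point. Clearly $G\ne1$.

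By minimality, every proper subgroup $U$ of $G$ has a fixed point in $X$, since $\mathbb S(U,X)$ is a reduct of $\mathbb S(G,X)$. By (G1) and (G2) there are $G$-maps $X\to X_G$ and $X_G\to X$. Thus $\mathbb B\le\mathbb S_G$.

Suppose that $N$ is a proper nontrivial normal subgroup of $G$. The set $F\subseteq X$ of its fixed points is nonempty, $G$-invariant and pp-definable in $\mathbb S(G,X)$. So $\mathbb B\le\mathbb S(G/N,F)$, and $G/N$ has no fixed point in $F$. This contradicts minimality, so $G$ is simple. ∎

### 4.3 Incomparability

As in [6], we assign a condition to each member of $\mathcal L$. The condition of $\mathbb T_3$ is the existence of a quasi Maltsev polymorphism. The condition $\Sigma_H$ of $\mathbb S_H$ is the existence of a polymorphism $f$, with arguments indexed by $X_H$, such that
$$f(t\circ h)=f(t)\qquad\text{for all $X_H$-indexed tuples $t$ and all }h\in H.$$
Here a group element stands for the permutation it induces. All these conditions are preserved by minion homomorphisms.

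**Lemma 4.** *Each member of $\mathcal L$ fails its own condition and satisfies the conditions of all the other members.*

*Proof.* A quasi Maltsev polymorphism of $\mathbb T_3$ would give
$$p(1,1,1)=p(1,0,0)<p(2,2,1)=p(1,1,1),$$
which is impossible. The minimum operations preserve $<$ and witness every $\Sigma_H$.

Now let $G$ be simple and $X=X_G$. Define $p(x,y,z)=z$ if $x=y$, and $p(x,y,z)=x$ otherwise. This operation is Maltsev and commutes with all permutations of $X$, so it is a polymorphism of $\mathbb S_G$.

If a polymorphism $f$ of $\mathbb S_G$ witnessed $\Sigma_G$, then
$$g\,f(\mathrm{id})=f(g\circ\mathrm{id})=f(\mathrm{id}\circ g)=f(\mathrm{id})\qquad\text{for all }g\in G,$$
contrary to (G1).

Finally, let $H$ be simple and suppose that $\mathbb S_G$ fails $\Sigma_H$. We show that $G\cong H$. Put $Y=X_H$, and let $Z$ be the set of orbits $t\circ H$ of maps $t\colon Y\to X$. The group $G$ acts on $Z$ by composition on the left. A $G$-map $Z\to X$ would give a polymorphism witnessing $\Sigma_H$. So, by (G1) and (G2), $G$ fixes some orbit $t\circ H$. This says that the subgroup
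$$\Gamma=\{(g,h)\in G\times H:\ g\circ t=t\circ h\}$$
projects onto $G$.

The projection $\Gamma\to H$ is surjective. Otherwise its image would fix some $y\in Y$ by (G1). Then $g\,t(y)=t(hy)=t(y)$ for all $(g,h)\in\Gamma$, so $G$ would fix $t(y)$, contrary to (G1).

The projection $\Gamma\to H$ is also injective. Its kernel is $N\times\{1\}$, where $N=\{g:g\circ t=t\}$. The subgroup $N$ is normal in $G$ because $\Gamma$ projects onto $G$, and it is proper because it fixes every value of $t$. So $N=1$.

Thus $G$ is a nontrivial quotient of the simple group $\Gamma\cong H$, and so $G\cong H$. ∎

### 4.4 Conclusion

*Proof of Theorem B.* By Lemma 4 and (F1), the members of $\mathcal L$ are pairwise incomparable.

Let $\mathbb L\in\mathcal L$. By (F2), $\mathbb L$ is equivalent to a structure with all singleton relations. That structure has two distinct elements $a,b$, since a one-element structure satisfies all the conditions in Lemma 4. It pp-defines the single edge $\{(a,b)\}$, so $\mathbb L\le\mathbb P_1$. The inequality is strict, since otherwise every other member of $\mathcal L$ would lie below $\mathbb L$. In particular, $\mathbb B\le\mathbb L$ implies $\mathbb P_1\not\le\mathbb B$.

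Conversely, suppose that $\mathbb P_1\not\le\mathbb B$. By Theorem A and (F1), $\mathbb B$ lacks a quasi Maltsev polymorphism or a symmetric polymorphism of some arity. By Lemma 2 or Lemma 3, $\mathbb B\le\mathbb L$ for some $\mathbb L\in\mathcal L$.

So $\mathcal L$ is an antichain strictly below $\mathbb P_1$, and every structure strictly below $\mathbb P_1$ lies below one of its members. Its members therefore represent exactly the maximal elements strictly below $\mathbb P_1$, that is, the lower covers of $\mathbb P_1$. ∎

The sharper form of Theorem A stated in [6] follows at once. If $\mathbb B$ has a quasi Maltsev polymorphism and satisfies $\Sigma_G$ for every finite simple group $G$, then by Lemma 4 and (F1) it pp-constructs no member of $\mathcal L$. Hence $\mathbb P_1\le\mathbb B$.
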